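\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vd}{\mathcal{VD}}

\title{A Simpler Proof of the $O(n\log n)$ Bound for\\
Shortest Paths in Unweighted Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The disk graph of $n$ disks in the plane, of arbitrary radii, joins every two
disks that intersect. Brewer and Wang, and independently de Berg and Cabello,
showed that unweighted shortest paths from one source in this graph can be
computed in $O(n\log n)$ time. We give a simpler proof. The algorithm is a
breadth-first search of a linear-size subgraph, in which one nearest neighbor
query fixes the level of each vertex as soon as the vertex is seen. The geometric
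part of the proof is a single application of the triangle inequality. It needs no
general position assumption and no separate case for nested disks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $n$ closed disks in the plane, and let $S$ be the set of their centers.
In the \emph{disk graph} $G(S)$, two centers are adjacent when their disks have a
common point. Given a source $s\in S$, the \emph{single-source shortest path}
(SSSP) problem asks for a tree that connects $s$ to every reachable vertex by a
path with the fewest edges.

The graph may have quadratically many edges, so a fast algorithm cannot list
them. Klost~\cite{Klost} solved the problem in $O(n\log^2 n)$ time. The optimal
bound $O(n\log n)$ was reached by de Berg and Cabello~\cite{dBC}, in expectation,
using quadtrees and a contraction of cliques, and by Brewer and Wang~\cite{BW},
deterministically, using additively weighted Voronoi diagrams.

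The proof of Brewer and Wang is the simplest that we know of. For a vertex $v$ at
distance $i$ from $s$, it selects the nearest vertex $u$ at distance $i-1$ and
shows that all Voronoi regions crossed on the way from $u$ to $v$ belong to
vertices at distance exactly $i$. This takes one geometric estimate to bound
their distance from above and a second, strict one to bound it from below. The
argument assumes that no three centers are collinear, that the segment
$\overline{uv}$ avoids the Voronoi vertices, and that no disk contains another.
The first two assumptions are removed by perturbation. The third is removed by a
modification of the algorithm whose verification is left to the reader.

We prove the same deterministic bound from the same standard tools, namely Voronoi
diagrams and point location. Two changes shorten the argument.
\begin{itemize}
\item We search only along edges of $G(S)$. A new vertex seen from level $i$ then
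lies in level $i$ or $i+1$, and one query decides which. No vertex is rejected
and tested again later. Correctness now requires only a path to $v$ through levels
\emph{at most} $i$, so the nearest choice of $u$ and the strict estimate are not
needed.
\item We obtain this path by walking from $u$ to $v$ through a common point $q$
of their disks. Every Voronoi region on the way belongs to a disk containing $q$,
so the path stays in one clique. This statement does not mention the source or
the levels, and one proof covers all inputs, including nested, tangent, and
collinear disks.
\end{itemize}

\paragraph{Related work.}
The plan of guiding the search by a Delaunay graph, with a static nearest
neighbor structure for each level, is due to Cabello and
Jej\v{c}i\v{c}~\cite{CJ}. They used it for unit disks, analyzed it by following a
segment through the Voronoi diagram, and gave an $\Omega(n\log n)$ lower bound
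for algebraic decision trees. From Brewer and Wang~\cite{BW} we take the use of
the weighted diagram in this plan. We also take the device of linking a center to
the region containing it, which they apply to nested disks and we apply to all
disks. Later work treats geodesic disks in a simple polygon~\cite{BWgeo} and,
with a larger running time, pseudodisks~\cite{dBJL}.

A graph in which the disks containing any given point induce a connected subgraph
is called a \emph{dual support}; see Raman and Ray~\cite{RR}. Obtaining such
graphs from Voronoi diagrams is a known idea. Gibson and Pirwani~\cite{GP} used
the dual of the weighted diagram in a closely related way for dominating sets in
disk graphs, and Browne and Chang~\cite[Lemma~4]{BC} proved the analogue of our
Lemma~\ref{lem:support} for balls in a graph. Our contribution is the observation
that this property is all that the SSSP problem requires of the guiding graph,
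together with the one-pass search that exploits it.

Section~\ref{sec:pre} fixes the notation and states the one result that we cite.
Section~\ref{sec:algo} contains the algorithm and its analysis.

\section{Preliminaries}\label{sec:pre}

We work in the real RAM model. The elements of $S$ are called \emph{sites}. A
site $v$ has a disk $D_v$ of radius $r_v\ge 0$; concentric disks count as
different sites. The \emph{level} $S_i$ consists of the sites at distance $i$
from $s$ in $G(S)$, and $S_{\le i}=S_0\cup\dots\cup S_i$.

Write $|pq|$ for the Euclidean distance, and let $d_v(p)=|vp|-r_v$. Then
\begin{equation}\label{eq:basic}
p\in D_v \iff d_v(p)\le 0,
\qquad\qquad
D_u\cap D_v\ne\emptyset \iff d_u(v)\le r_v .
\end{equation}
We use the classical construction of the additively weighted Voronoi diagram,
together with planar point location.

\begin{fact}[Fortune~\cite{Fortune}; Edelsbrunner, Guibas, and
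Stolfi~\cite{EGS}]\label{fact:vd}
For a set $A$ of $m\ge1$ sites, the following can be built deterministically in
$O(m\log(m+1))$ time.
\begin{enumerate}
\item A subdivision $\vd(A)$ of the plane with $O(m)$ vertices, edges (straight
or hyperbolic arcs), and faces. Each face is labeled with a site $w\in A$, its
\emph{owner}, such that $d_w(p)\le d_a(p)$ for all points $p$ of the face and all
$a\in A$.
\item A data structure that reports, in $O(\log(m+1))$ time, a face of $\vd(A)$
containing a query point.
\end{enumerate}
\end{fact}

We regard faces as closed; the owner's inequality extends to the boundary by
continuity. A site may own no face, and any number of faces may meet at a vertex.
Let $\beta_p(A)$ denote the owner of the face reported for the point $p$.

\section{The algorithm}\label{sec:algo}

We describe the search, bound its running time, and then show that it computes
the levels of $G(S)$.

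\subsection{Algorithm description}

Build $\vd(S)$ and list the following pairs of sites:
\begin{enumerate}
\item[(a)] for each edge of $\vd(S)$, the owners of the faces on its two sides;
\item[(b)] for each site $v$, the pair consisting of $v$ and $\beta_v(S)$.
\end{enumerate}
Let $H$ be the graph on $S$ whose edges are the listed pairs of distinct sites
with intersecting disks. Thus $H$ is a subgraph of $G(S)$.

Algorithm~\ref{algo} is breadth-first search on $H$ with one extra rule: a newly
seen site joins the current level, instead of the next one, if its disk meets a
disk of the previous level. The list $L_i$ collects the sites assigned to level
$i$. To \emph{scan} a site $w$ is to run the loop of Line~\ref{line:scan} for it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Shortest paths from $s$}\label{algo}
Build $H$ and create empty lists $L_{-1},L_0,\dots,L_n$\;
Mark $s$ and append it to $L_0$\;
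\For{$i=0,1,\dots,n-1$}{
  \ForEach{site $w$ of $L_i$, including those appended during this loop}{
    \ForEach{unmarked neighbor $v$ of $w$ in $H$\label{line:scan}}{
      Mark $v$\;
      \eIf{$D_v$ meets $D_u$ for some $u\in L_{i-1}$\label{line:test}}{
        Append $v$ to $L_i$, with parent $u$\;
      }{
        Append $v$ to $L_{i+1}$, with parent $w$\;
      }
    }
  }
}
\end{algorithm}

\subsection{Algorithm implementation and time analysis}

By Fact~\ref{fact:vd}, the graph $H$ has $O(n)$ edges and is built in
$O(n\log n)$ time.

The list $L_{i-1}$ no longer changes once iteration $i$ begins. If it is empty,
the test in Line~\ref{line:test} fails. Otherwise we apply Fact~\ref{fact:vd} to
$L_{i-1}$ at the start of the iteration. Since $u=\beta_v(L_{i-1})$ minimizes
$d_u(v)$ over $L_{i-1}$, by~\eqref{eq:basic} it is the only site that the test
has to try. Each test therefore takes $O(\log n)$ time.

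Every site is tested, appended to a list, and scanned at most once. Hence the
tests take $O(n\log n)$ time in total, the structures for the lists take
$O(n\log n)$ time, and the rest of the search takes $O(n)$ time.

\subsection{Algorithm correctness}

We show by induction on $i$ that, when iteration $i$ ends,
\begin{equation}\label{eq:inv}
L_j=S_j \quad\text{for } 0\le j\le i,
\qquad\text{and}\qquad
L_{i+1}\subseteq S_{i+1}.
\end{equation}
Iteration $0$ marks only neighbors of $s$ and puts them in $L_1$, so
\eqref{eq:inv} holds for $i=0$. Let $i\ge1$.

\paragraph{Every marked site enters the right list.}
When iteration $i$ begins, all sites of $S_{\le i-1}$ are marked,
$L_i\subseteq S_i$, and $L_{i+1}$ is empty. Suppose that $v$ is marked during the
scan of a site $w\in S_i$. Then $v\notin S_{\le i-1}$ and $v$ is adjacent to $w$
in $G(S)$, so $v\in S_i\cup S_{i+1}$. It lies in $S_i$ exactly when it has a
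neighbor in $S_{i-1}=L_{i-1}$, which is what Line~\ref{line:test} checks. Thus
every step preserves $L_i\subseteq S_i$ and $L_{i+1}\subseteq S_{i+1}$.

\paragraph{Every site of $S_i$ is marked.}
Let $v\in S_i$. Take any neighbor $u\in S_{i-1}$ of $v$ in $G(S)$ and any point
$q\in D_u\cap D_v$. Lemma~\ref{lem:support} below gives a path from $u$ to $v$ in
$H$ whose disks all contain $q$. These disks all meet $D_u$, so the path lies in
$S_{\le i}$. When iteration $i$ ends, each marked site of $S_{\le i}$ is in one
of $L_0,\dots,L_i$ and has been scanned, so its neighbors in $H$ are marked too.
Since $u$ is marked, so is the whole path. Hence $v\in L_i$, which
proves~\eqref{eq:inv}.

\begin{lemma}\label{lem:support}
If $u,v\in S$ and $q\in D_u\cap D_v$, then $H$ has a path from $u$ to $v$ such
that $q\in D_w$ for every site $w$ on the path.
\end{lemma}

\begin{proof}
Let $\gamma=\overline{uq}\cup\overline{qv}$, and let $\mathcal F$ be the set of
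faces of $\vd(S)$ that meet $\gamma$. Suppose that a face with owner $w$ contains
a point $p\in\gamma$, where by symmetry $p\in\overline{uq}$. Then
\[
d_w(q)\;\le\; d_w(p)+|pq|\;\le\; d_u(p)+|pq|\;=\;d_u(q)\;\le\;0 .
\]
The four steps use, in order, the triangle inequality, the definition of an
owner, $p\in\overline{uq}$, and $q\in D_u$. So $q\in D_w$ for the owner $w$ of
every face in $\mathcal F$.

The finitely many closed faces in $\mathcal F$ cover the connected set $\gamma$.
Hence some sequence of them leads from the face reported for $u$ to the face
reported for $v$, with consecutive faces sharing a point of $\gamma$. Whenever
this point is a vertex of $\vd(S)$, insert the faces that lie between the two in
the cyclic order around the vertex; they also belong to $\mathcal F$. Now
consecutive faces share an edge. Let
$w_1=\beta_u(S),w_2,\dots,w_k=\beta_v(S)$ be their owners.

In the sequence $u,w_1,\dots,w_k,v$, any two consecutive sites form a pair of
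type (a) or (b), and both of their disks contain $q$. They are therefore equal or
adjacent in $H$, so the sequence contains the required path.
\end{proof}

All finite distances in $G(S)$ are at most $n-1$. By~\eqref{eq:inv}, the final
lists are therefore the levels, and the unmarked sites are those not reachable
from $s$. The parent of a site of $S_i$, $i\ge1$, is one of its neighbors in
$S_{i-1}$, so the parent pointers form a shortest path tree. This completes the
proof of the theorem of~\cite{BW}.

\begin{theorem}
For any $n$ disks in the plane and any source among them, a shortest path tree of
the unweighted disk graph, with the distances from the source to all disks, can
be computed deterministically in $O(n\log n)$ time.
\end{theorem}

\paragraph{Extension to other norms.}
Apart from Fact~\ref{fact:vd}, the proof uses only~\eqref{eq:basic}, the triangle
inequality, and the additivity of length along a segment. These hold in every
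norm. The theorem thus carries over to any norm in which the two structures of
Fact~\ref{fact:vd} are available with the same bounds. See~\cite{BW} for the
diagrams in the $L_\infty$ and $L_1$ norms.

\begin{thebibliography}{99}

\bibitem{dBC}
M.~de Berg and S.~Cabello.
An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs.
In \emph{Proc.\ ESA 2025}, LIPIcs 351, article 81.

\bibitem{dBJL}
M.~de Berg, B.~M.~P. Jansen, and J.~S.~K. Lamme.
Single-source shortest paths and almost exact diameter in pseudodisk graphs.
arXiv:2604.23171, 2026.

\bibitem{BW}
B.~W. Brewer and H.~Wang.
An optimal algorithm for shortest paths in unweighted disk graphs.
In \emph{Proc.\ ESA 2025}, LIPIcs 351, article 31. arXiv:2507.05569.

\bibitem{BWgeo}
B.~W. Brewer and H.~Wang.
Implicit additively weighted geodesic Voronoi diagrams and applications.
arXiv:2610.42075, 2026.

\bibitem{BC}
R.~Browne and H.-C. Chang.
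Single-criteria metric $r$-dominating set problem via minor-preserving support.
In \emph{Proc.\ SoCG 2026}, LIPIcs 367, article 24. arXiv:2604.00219.

\bibitem{CJ}
S.~Cabello and M.~Jej\v{c}i\v{c}.
Shortest paths in intersection graphs of unit disks.
\emph{Computational Geometry}, 48:360--367, 2015.

\bibitem{EGS}
H.~Edelsbrunner, L.~J. Guibas, and J.~Stolfi.
Optimal point location in a monotone subdivision.
\emph{SIAM Journal on Computing}, 15:317--340, 1986.

\bibitem{Fortune}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica}, 2:153--174, 1987.

\bibitem{GP}
M.~Gibson and I.~A. Pirwani.
Approximation algorithms for dominating set in disk graphs.
arXiv:1004.3320, 2010.

\bibitem{Klost}
K.~Klost.
An algorithmic framework for the single source shortest path problem with
applications to disk graphs.
\emph{Computational Geometry}, 111:101979, 2023.

\bibitem{RR}
R.~Raman and S.~Ray.
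Planar support for non-piercing regions and applications.
In \emph{Proc.\ ESA 2018}, article 69.

\end{thebibliography}

\end{document}
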